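\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbz}{\mathbb Z}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbt}{\mathbb T}
\newcommand{\zhat}{\widehat{\mathbb Z}}
\newcommand{\calb}{\mathcal B}
\newcommand{\calbh}{\widehat{\mathcal B}}
\newcommand{\cals}{\mathcal S}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Cyl}{Cyl}
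\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Equivariant bundles and the Borel construction]
{Non-abelian equivariant bundles and the Borel construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lashof, May and Segal identified equivariant principal bundles having an abelian structure group with bundles over the Borel construction. We study this correspondence for non-abelian compact structure groups. Equivariant bundles over a finite complex are determined by their Borel constructions when all stabilizers are tori, and no other group can be allowed as a stabilizer. For a torus of dimension at most two acting with connected stabilizers, the Hattori--Yoshida criterion holds for every connected structure group: the action lifts to a bundle if and only if the bundle extends over the Borel construction. For the torus of dimension three the criterion fails for every non-abelian connected structure group, and the remaining obstruction can encode any Diophantine equation.
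\end{abstract}
\maketitle

\section*{Introduction}

In this paper we compare equivariant principal bundles with ordinary bundles over the Borel construction. Let $\Gamma$ and $G$ be compact Lie groups and let $X$ be a $\Gamma$-space. A \emph{lifting} of the action to a principal $G$-bundle $P\to X$ is an action of $\Gamma$ on $P$ which covers the given one and commutes with $G$. A bundle together with a lifting is an \emph{equivariant bundle}. Each stabilizer $\Gamma_x$ then acts on the fibre over $x$ through a homomorphism $\Gamma_x\to G$, the \emph{isotropy representation}, well defined up to conjugacy. The Borel construction $X_\Gamma=E\Gamma\times_\Gamma X$ turns an equivariant bundle $\xi$ into an ordinary bundle $\xi_\Gamma$. On isomorphism classes this gives a map
$$
\theta\colon \Bun^G_\Gamma(X)\longrightarrow [X_\Gamma,BG].
$$

There are two basic questions. Does $\xi_\Gamma$ determine $\xi$? Does the action lift to every bundle which extends from $X$ to $X_\Gamma$? The lifting problem goes back to T.~E.~Stewart \cite{St}. When $G$ is a torus, the second question was answered positively by A.~Hattori and T.~Yoshida \cite{HY}. R.~Lashof, J.~P.~May and G.~Segal \cite{LMS} proved that $\theta$ is bijective for $G$ abelian, and C.~Rezk \cite{Re} extended this to groups whose identity component is a torus. For general $G$, May \cite{May} reformulated theorems of Dwyer--Zabrodsky \cite{DZ} and Notbohm \cite{No} as a mod~$p$ comparison of classifying spaces, when $\Gamma$ is $p$-toral. We know of no earlier integral answer to either question for general $G$; the difficulty with the second is noted in \cite[Remark~2.6]{BG}.

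I.~Hambleton and J.-C.~Hausmann \cite{HH} classified equivariant bundles over split $\Gamma$-spaces, such as toric manifolds, by representations of an isotropy groupoid. They suggested that much of this information is lost under $\theta$ when $G$ is not abelian. Our first result shows that nothing is lost if the stabilizers are tori, and that this is the exact hypothesis. The trivial group counts as a torus.

\begin{thma}
Let $\Gamma$ be a compact Lie group.
\begin{enumerate}
\item[(a)] If $X$ is a finite $\Gamma$-CW-complex whose stabilizers are tori, then $\theta$ is injective for every compact Lie group $G$.
\item[(b)] If a closed subgroup $H\subset\Gamma$ is not a torus, then $\theta$ is not injective for $X=\Gamma/H\times S^n$ and $G=U(m)$, with suitable $n$ and $m$.
\end{enumerate}
\end{thma}

Part (a) applies to toric and quasitoric manifolds, moment-angle complexes, complex Grassmannians and semifree circle actions. It is not a statement about characteristic classes, as Example~\ref{ex-toric} shows. The proof, in Section~\ref{S-unique}, only needs the isotropy representations of one of the two bundles to have tori as images. In particular, over \emph{any} finite $\Gamma$-CW-complex, a bundle with trivial Borel construction is trivial.

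The second part of the paper concerns the image of $\theta$. Because of phantom maps, $\theta$ need not be surjective (Remark~\ref{phantom}). As in the Atiyah--Segal completion theorem \cite{AS}, the right question is whether the image is dense.

\begin{thmb}
Let $\bbt$ be a torus, $G$ a compact connected Lie group and $X$ a finite $\bbt$-CW-complex with connected stabilizers. Suppose that there is no chain $1\neq H_1\subsetneq H_2\subsetneq H_3$ of stabilizers; this is automatic if $\dim\bbt\le 2$. Then, for every principal $G$-bundle $\eta$ over $X_\bbt$ and every compact subset $Q\subset X_\bbt$, there is an equivariant bundle $\xi$ with $\xi_\bbt\cong\eta$ over $Q$.

In particular, the action lifts to a principal $G$-bundle over $X$ if and only if this bundle extends over $X_\bbt$.
\end{thmb}

This is proved in Section~\ref{S-lift}. Connectedness of the stabilizers is needed already for the circle (Example~\ref{ex-finite}). The condition on chains cannot be removed either.

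\begin{thmc}
\leavevmode
\begin{enumerate}
\item[(a)] Let $G$ be any non-abelian compact connected Lie group. There is a smooth action of $\bbt=(S^1)^3$ with connected stabilizers on a closed manifold $M$, and a principal $G$-bundle over $M$ which extends over $M_\bbt$, but to which the action does not lift.
\item[(b)] For every polynomial $F$ with integer coefficients there is such a $\bbt$-manifold $M_F$ and an $SU(2)$-bundle $P_F$ over it, extending over the Borel construction, such that the action lifts to $P_F$ if and only if $F$ has an integer zero.
\item[(c)] There is a smooth projective toric variety and an $SU(2)$-bundle over its Borel construction whose second Chern class is not that of any equivariant $SU(2)$-bundle.
\end{enumerate}
\end{thmc}

By (b) and the unsolvability of Hilbert's tenth problem \cite{Mat}, no algorithm decides from $F$ whether the action lifts to $P_F$. Parts (a) and (b) are proved in Section~\ref{S-counter} and part (c) in Section~\ref{S-toric}.

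The three theorems have one explanation. An equivariant bundle behaves like an integer solution of a system of equations, and a bundle over the Borel construction like a solution in the profinite integers. The equations are essentially linear in Theorem~B, and they become quadratic in Theorem~C.

The main external results we use are Notbohm's theorem on maps out of the classifying space of a torus \cite{No} and a theorem of Lennox and Wilson on polycyclic groups \cite{LW}. For the trivial group $\Gamma$, Theorem~\ref{rigid} below is Sullivan's Hasse principle for maps \cite{Su}, which is the model for our argument. Assembling maps to $BG$ one prime at a time is also Sullivan's idea; it was applied to Borel constructions of toric spaces in \cite{No2}. The encoding of quadratic equations by $4$-cells follows \cite{CKMVW}.

\tableofcontents

\section{Preliminaries}

\subsection{Polycyclic groups}
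We write $\wh\Pi$ for the profinite completion of a group $\Pi$, and $\ol K$ for the closure in $\wh\Pi$ of a subgroup $K$. The class of virtually polycyclic groups is closed under subgroups, quotients and extensions. By a theorem of Mal'cev, every subgroup of such a group is closed in the profinite topology (see \cite{Se}). Hence these groups are residually finite, $\wh K=\ol K$, and completion preserves their short exact sequences. Lennox and Wilson \cite{LW} proved that products of two subgroups $K,L$ of a virtually polycyclic group $\Pi$ are closed as well:
\begin{equation}\label{LW}
\Pi\cap \ol K\,\ol L=KL .
\end{equation}

\begin{Lemma}\label{groups}
\leavevmode
\begin{enumerate}
\item[(a)] Profinite completion commutes with fibre products of virtually polycyclic groups.
\item[(b)] If $\Pi$ is finitely generated and virtually abelian, then any three subgroups satisfy $\Pi\cap\ol K_1\ol K_2\ol K_3=K_1K_2K_3$.
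\end{enumerate}
\end{Lemma}

\begin{proof}
A fibre product $\Pi_1\times_{\Pi_0}\Pi_2$ is the intersection of the graphs of two homomorphisms $\Pi_1\times\Pi_2\to\Pi_0$. So (a) follows from the formula $\ol K\cap\ol L=\ol{K\cap L}$ of \cite{RSZ}. We recall how to deduce this from \eqref{LW} (compare \cite{Min}). Let $x\in\ol K\cap\ol L$ and let $N$ be a normal subgroup of finite index. Write $x=kk'=ll'$ with $k\in K$, $l\in L$, $k'\in\ol{K\cap N}$ and $l'\in\ol{L\cap N}$. By \eqref{LW}, $l^{-1}k=l_0k_0^{-1}$ with $l_0\in L\cap N$ and $k_0\in K\cap N$. Then $kk_0=ll_0$ lies in $K\cap L$ and is congruent to $x$ modulo $\ol N$.

For (b), let $N$ be an abelian normal subgroup of finite index. Each $K_i$ is a finite union of cosets of $K_i\cap N$. A product of cosets of subgroups of $N$ is again a coset of a subgroup of $N$. Thus $K_1K_2K_3$ is a finite union of closed sets.
\end{proof}

\subsection{Completions of spaces}\label{completions}
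For a simply connected space $Z$ of finite type, let $\wh Z=\prod_p Z^\wedge_p$ be its profinite completion \cite{Su}, \cite{BK}. One has $\pi_i\wh Z=\pi_iZ\otimes\zhat$. The map $Z\to\wh Z$ is an isomorphism in mod~$p$ homology for every $p$, and any map with this property induces a weak equivalence on spaces of maps into a completion. In particular $H^*(\wh Z;\zhat)=H^*(Z;\zhat)$.

Let $Y$ be a CW-complex of finite type. A map $f\colon Y\to\wh Z$ thus induces $f^*\colon H^*(Z;\bbz)\to H^*(Y;\zhat)$. We call a class in $H^i(Y;\zhat)=H^i(Y;\bbz)\otimes\zhat$ \emph{integral} if it lies in $H^i(Y;\bbz)$. Since $\zhat/\bbz$ is a rational vector space, a class is integral as soon as some non-zero multiple is.

The space $\wh Z$ is, functorially in $Z$, the homotopy limit of a tower of spaces with finitely many non-zero homotopy groups, all finite: take finite products of Postnikov sections of the Bousfield--Kan towers. If $G$ is a compact Lie group with identity component $G_0$, we apply this to $BG_0=EG/G_0$ and take homotopy orbits under $\pi_0G$. This gives a tower $\{Z_k\}$ of the same kind and a map from $BG$ to its homotopy limit $\wh{BG}$. The latter has fundamental group $\pi_0G$ and universal cover $\wh{BG_0}$.

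The spaces $\Map(Y,Z_k)$ have finite homotopy groups, so
$$
\pi_i(\Map(Y,\wh{BG}),f)=\varprojlim_k\pi_i(\Map(Y,Z_k),f)\qquad(i\ge0).
$$
For $i\geq 1$ these are therefore profinite groups. The homomorphisms induced by maps of $Y$, and those in Mayer--Vietoris sequences, are continuous. The case $i=0$ shows that two maps $Y\to\wh{BG}$ are homotopic if they are homotopic on each skeleton.

\begin{Lemma}\label{integral}
Let $G$ be a compact connected Lie group and $Y$ a CW-complex of finite type.
\begin{enumerate}
\item[(a)] A map $f\colon Y\to\wh{BG}$ lifts to $BG$ up to homotopy if $f^*\gamma$ is integral for all $\gamma\in H^*(BG;\bbz)$.
\item[(b)] If $H^{\rm odd}(Y;\bbq)=0$, then $[Y,BG]\to[Y,\wh{BG}]$ is injective.
\item[(c)] If $Y$ is finite, the fundamental groups of $\Map(Y,BG)$ are finitely generated and virtually abelian.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose integral classes which freely generate $H^*(BG;\bbq)$. They define a rational equivalence $BG\to\mathbf K=\prod_i K(\bbz,2d_i)$. The homotopy fibre of $Z\to\wh Z$ has homotopy groups $\pi_{*+1}Z\otimes\zhat/\bbz$, which only depend on $\pi_*Z\otimes\bbq$. Hence $BG$ is the homotopy pull-back of $\wh{BG}\to\wh{\mathbf K}\leftarrow\mathbf K$. This gives (a).

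The map $[Y,\mathbf K]\to[Y,\wh{\mathbf K}]$ is injective. In case (b), the map $\pi_1\Map(Y,\mathbf K)\to\pi_1\Map(Y,\wh{\mathbf K})$ is onto, since the odd cohomology groups of $Y$ are finite. So (b) follows from the Mayer--Vietoris sequence.

The homotopy fibre of $BG\to\mathbf K$ has finite homotopy groups. If $Y$ is finite, $\pi_1\Map(Y,BG)$ therefore maps with finite kernel to a finitely generated abelian group. It is then virtually polycyclic, hence residually finite. A subgroup of finite index meeting the kernel trivially is abelian.
\end{proof}

\subsection{Maps between classifying spaces}
Let $\Rep(H,G)$ be the set of conjugacy classes of homomorphisms $\rho\colon H\to G$, and let $C_G(\rho)$ be the centralizer of $\rho(H)$. The homomorphism $(h,g)\mapsto\rho(h)g$ induces a map
$$
\mu\colon BH\times BC_G(\rho)\to BG .
$$
If $G$ is connected and $H$ is a torus, then $C_G(\rho)$ is connected. A compact Lie group is \emph{$p$-toral} if its identity component is a torus and its group of components is a $p$-group.

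\begin{Theorem}[{\cite{DZ}, \cite{No}; see \cite[Theorem~3.2]{JMO}}]\label{DZN}
Let $H$ be $p$-toral and let $G$ be compact and connected. Then $\Rep(H,G)\to[BH,BG]$ is bijective and $\Rep(H,G)\to[BH,BG^\wedge_p]$ is injective. For each $\rho$, the map $\mu$ induces a weak equivalence from $BC_G(\rho)^\wedge_p$ to the component of $B\rho$ in $\Map(BH,BG^\wedge_p)$.
\end{Theorem}

The next lemma is only needed for stabilizers which are not tori.

\begin{Lemma}\label{zab}
Let $H$ and $G$ be compact Lie groups and let $K$ be a closed normal subgroup of $H$. Then $\Map(B(H/K),\wh{BG})\to\Map(BH,\wh{BG})$ is a weak equivalence onto the space of maps which are null-homotopic on $BK$. If $B\rho$ is such a map, then $\rho(K)=1$.
\end{Lemma}

\begin{proof}
By Zabrodsky's lemma \cite[Proposition~3.5]{Dw}, the first assertion holds provided $\Map_*(BK,\Omega\wh{BG_0})$ is weakly contractible. Friedlander and Mislin \cite{FM} proved that $\Map_*(BK,\wh Z)$ is weakly contractible for every simply connected finite complex $Z$. This suffices: if $G_0\subset SU(n)$, then $\Omega\wh{BG_0}$ is the homotopy fibre of the completion of $SU(n)\to SU(n)/G_0$.

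Suppose that $B\rho$ is null-homotopic on $BK$. Then $\rho(K)\subset G_0$, and by Theorem~\ref{DZN}, $\rho$ is trivial on all cyclic subgroups of $K$ of prime power order. These generate a dense subgroup.
\end{proof}

\section{The uniqueness theorem}\label{S-unique}

\subsection{Definitions}
Let $B(\Gamma,G)$ be the classifying $\Gamma$-space for equivariant $G$-bundles \cite[I.8]{D2}. For a finite $\Gamma$-CW-complex $X$, put
$$
\calb(X)=\Map_\Gamma(X,B(\Gamma,G)),\qquad \calbh(X)=\Map(X_\Gamma,\wh{BG}).
$$
Then $\pi_0\calb(X)=\Bun_\Gamma^G(X)$. Both spaces only depend on the $\Gamma$-homotopy type of $X$, so we use them also for spaces having the $\Gamma$-homotopy type of a finite complex. The Borel construction on the universal bundle, followed by completion, gives a natural map
$$
\jmath\colon\calb(X)\to\Map(X_\Gamma,BG)\to\calbh(X).
$$
The first arrow induces $\theta$, and it is a weak equivalence if the action is free. For an orbit one has
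$$
\calb(\Gamma/H)\simeq\coprod_{\rho\in\Rep(H,G)}BC_G(\rho)
$$
by \cite[Theorem~10]{LM}, and on each component the first arrow is adjoint to $\mu$ (see \cite{Re}).

We write $\Cyl(X_1\leftarrow X_0\to X_2)$ for a double mapping cylinder. Both $\calb$ and $\calbh$ turn it into a homotopy pull-back. Let $X$ be such a cylinder, let $b\in\calb(X)$, and take the restrictions $b_j$ of $b$ as base points of the spaces $\calb_j=\calb(X_j)$. Let $K_1,K_2\subset\pi_1\calb_0$ be the images of $\pi_1\calb_1$ and $\pi_1\calb_2$. The components of $\calb(X)$ which restrict to those of $b_1$ and $b_2$ are in natural bijection with the set of double cosets
\begin{equation}\label{double}
K_1\backslash\,\pi_1\calb_0\,/K_2 ,
\end{equation}
with $b$ corresponding to the class of $1$. For $i\ge1$ there is an exact sequence
\begin{multline}\label{MV}
1\to\coker\big(\pi_{i+1}\calb_1\oplus\pi_{i+1}\calb_2\to\pi_{i+1}\calb_0\big)\\
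\to\pi_i\calb(X)\to\pi_i\calb_1\times_{\pi_i\calb_0}\pi_i\calb_2\to1 .
\end{multline}
The same statements hold for $\calbh$.

We call $b\in\calb(X)$, or the bundle it classifies, \emph{rigid} if:
\begin{enumerate}
\item[(R0)] the component of $b$ is the only one which $\jmath$ sends to the component of $\jmath b$;
\item[(R1)] for each $i\ge1$, the group $\pi_i(\calb(X),b)$ is virtually polycyclic, and $\jmath$ induces an isomorphism from its profinite completion to the profinite group $\pi_i(\calbh(X),\jmath b)$.
\end{enumerate}

\subsection{Rigid bundles}

\begin{Theorem}[Uniqueness]\label{rigid}
Let $\Gamma$ and $G$ be compact Lie groups and let $\xi$ be an equivariant $G$-bundle over a finite $\Gamma$-CW-complex. If the image of every isotropy representation of $\xi$ is a torus, then $\xi$ is rigid.
\end{Theorem}

We first treat orbits, and then show that rigidity survives gluing.

\begin{Lemma}\label{orbit}
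Theorem~\ref{rigid} holds for $X=\Gamma/H$.
\end{Lemma}

\begin{proof}
Let $\rho\colon H\to G$ be the isotropy representation. Lemma~\ref{zab}, with $K=\ker\rho$, reduces both (R0) and (R1) to the case where $H$ is a torus.

Suppose that $G$ is connected. Theorem~\ref{DZN} gives (R0), and identifies $\pi_i\calbh(X)$ with $\pi_iBC_G(\rho)\otimes\zhat$. The identification is continuous, because every subgroup of finite index in the latter group is open. This is (R1).

In general, $\Map(BH,\wh{BG_0})\to\Map(BH,\wh{BG})$ is a regular covering with group $\pi_0G$, since $BH$ is simply connected. Also $\Rep(H,G)=\Rep(H,G_0)/\pi_0G$. So the connected case gives (R0), and (R1) for $i\ge2$. It also shows that $\pi_1\calbh(X)$ is the stabilizer in $\pi_0G$ of the $G_0$-conjugacy class of $\rho$. This stabilizer is $C_G(\rho)/C_{G_0}(\rho)=\pi_1BC_G(\rho)$.
\end{proof}

\begin{Lemma}\label{glue}
Let $X=\Cyl(X_1\leftarrow X_0\to X_2)$ and $b\in\calb(X)$. If $b_0$, $b_1$ and $b_2$ are rigid, then so is $b$.
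\end{Lemma}

\begin{proof}
Suppose that $\jmath b'$ and $\jmath b$ lie in the same component. By (R0) for $b_1$ and $b_2$, the component of $b'$ corresponds in \eqref{double} to some $g\in\pi_1\calb_0$. By (R1), the set of double cosets for $\calbh$ is $\ol K_1\backslash\wh{\pi_1\calb_0}/\ol K_2$. Hence $g\in\ol K_1\ol K_2$. By \eqref{LW}, $g\in K_1K_2$, which proves (R0).

The sequence \eqref{MV} shows that $\pi_i\calb(X)$ is virtually polycyclic. Its completion is exact and maps to the corresponding sequence for $\calbh$. This map is an isomorphism on the left-hand terms, since $-\otimes\zhat$ preserves cokernels, and on the right-hand terms by Lemma~\ref{groups}(a). It is therefore an isomorphism in the middle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We use induction on the dimension and, for a given dimension, on the number of cells. The empty complex is a trivial case. If $X'$ is obtained from $X$ by removing a top cell $\Gamma/H\times D^n$, then
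$$
X=\Cyl(X'\leftarrow\Gamma/H\times S^{n-1}\to\Gamma/H).
$$
The three terms are subspaces of $X$, so the restrictions of $\xi$ to them satisfy the hypothesis. They are rigid by induction and Lemma~\ref{orbit}. Now apply Lemma~\ref{glue}.
\end{proof}

Two maps $X_\Gamma\to\wh{BG}$ which are homotopic on each compact subset are homotopic, by \ref{completions}. So (R0) gives the following result, which contains Theorem~A(a).

\begin{Corollary}\label{unique}
Let $\xi$ be as in Theorem~\ref{rigid} and let $\xi'$ be any equivariant $G$-bundle over $X$. If $\xi_\Gamma\cong\xi'_\Gamma$ over each compact subset of $X_\Gamma$, then $\xi\cong\xi'$. \qed
\end{Corollary}

\subsection{Case where a stabilizer is not a torus}

\begin{proof}[Proof of Theorem~A(b)]
We may assume that $\Gamma=H$ acts trivially on $S^n$. Let $S$ be a maximal torus of $H$, with normalizer $N$ and Weyl group $W=N/S$. Since $S\ne H$, the Peter--Weyl theorem for $H/S$ provides a non-trivial irreducible complex representation $V$ of $H$ with $V^S\neq0$. The compact manifold $H/N$ is rationally acyclic. Choose an odd prime $p$, not dividing $|W|$, for which it is acyclic mod~$p$.

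Let $n=4p-2$. The group $\pi_nBU(2)=\pi_{4p-3}S^3$ contains an element $\beta$ of order $p$ \cite[Theorem~13.4]{To}. Let $E_\beta$ be the corresponding plane bundle over $S^n$, with trivial $H$-action. The equivariant vector bundles
$$
E_\beta\oplus V^{n}\qquad\text{and}\qquad\bbc^2\oplus V^{n}
$$
are not isomorphic, since their $H$-fixed subbundles are not. We show that their Borel constructions are isomorphic.

Let $G=U(\bbc^2\oplus V^n)$ and let $\rho\colon H\to G$ be the representation. By Lemma~\ref{integral}(b) for $BH\times S^n$, it is enough to show that $\beta$ maps to zero in $\pi_n(\Map(BH,BG_q^\wedge),B\rho)$ for each prime $q$. For $q\neq p$, it already vanishes in $\pi_nBU(2)^\wedge_q$. For $q=p$, the map $BN\to BH$ is a mod~$p$ equivalence, so
$$
\Map(BH,BG^\wedge_p)\simeq\Map(BN,BG^\wedge_p)\simeq\Map(BS,BG^\wedge_p)^{hW}.
$$
The component of $B\rho$ in $\Map(BS,BG^\wedge_p)$ is the simply connected space $BC_G(\rho|_S)^\wedge_p$, and $|W|$ is invertible in its homotopy groups. The homotopy groups of its homotopy fixed point space are thus the $W$-invariant subgroups. So it suffices that $\beta$ vanish in $\pi_nBC_G(\rho|_S)$. The inclusion $U(2)\subset C_G(\rho|_S)$ factors through $U(k)$, where $k=2+n\dim V^S>n$. As $\pi_nBU(k)=\bbz$ has no torsion, $\beta$ maps to zero.
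\end{proof}

\section{The lifting theorem}\label{S-lift}

In this section $\bbt$ is a torus of dimension $r$, the group $G$ is compact and connected, and all stabilizers are connected. We take $E\bbt=\bigcup_kE_k$ with $E_k=(S^{2k+1})^r$. A $G$-bundle $\eta$ over $X_\bbt$ defines a class $\wh\eta\in\pi_0\calbh(X)$. Its restriction to $E_k\times_\bbt X$ is the same thing as an equivariant bundle $\eta_k$ over the free $\bbt$-space $X\times E_k$, and $\jmath\eta_k$ is the pull-back of $\wh\eta$. The space $X\times E_k$ has the $\bbt$-homotopy type of a finite complex.

To prove Theorem~B we must find, for each $k$, an equivariant bundle over $X$ whose pull-back to $X\times E_k$ is $\eta_k$. The lifting criterion is the case $k=0$, because $E_0\times_\bbt X=X$.

\subsection{Case of a single stabilizer}
Let $H$ be a torus, $\rho\colon H\to G$ a homomorphism and $C=C_G(\rho)$. For a homogeneous class $\gamma\in H^*(BG;\bbz)$ write
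$$
\mu^*\gamma=\sum_m m\times\gamma_m,\qquad\gamma_m\in H^*(BC;\bbz),
$$
where $m$ runs over the monomial basis of $H^*(BH;\bbz)$.

\begin{Lemma}\label{kunneth}
The classes $\gamma_m$ span $H^*(BC;\bbq)$.
\end{Lemma}

\begin{proof}
Let $S$ be a maximal torus of $G$ containing $\rho(H)$. Put $\mathfrak s=\pi_1S\otimes\bbq$ and $\mathfrak h=\pi_1H\otimes\bbq$. The rational cohomology rings of $BG$ and $BC$ consist of the polynomials on $\mathfrak s$ invariant under the Weyl groups $W$ and $W_C$, and $\mu^*\gamma$ is the polynomial $\gamma(\rho(h)+z)$ on $\mathfrak h\times\mathfrak s$. The group $W_C$ is the pointwise stabilizer of $\rho(\mathfrak h)$ in $W$. It is therefore the stabilizer of a generic $v\in\rho(\mathfrak h)$. The span of the $\gamma_m$ contains all homogeneous components of $z\mapsto\gamma(v+z)$, for every $W$-invariant polynomial $\gamma$.

Let $\phi$ be $W_C$-invariant and homogeneous of degree $d$. By the Chinese remainder theorem there is a polynomial $u$ whose Taylor expansion up to degree $d$ is $\phi$ at $v$, and is zero at the other points of $Wv$. Put $\gamma=|W_C|^{-1}\sum_{w\in W}u\circ w$. The component of degree $d$ of $\gamma(v+z)$ is $\phi(z)$.
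\end{proof}

\begin{Proposition}\label{single}
Let $X$ be a finite $\bbt$-CW-complex whose stabilizer is constant on each component. Then for every bundle $\eta$ over $X_\bbt$ there is an equivariant bundle $\xi$ with $\jmath\xi=\wh\eta$.
\end{Proposition}

\begin{proof}
We may assume that $X$ is connected, with stabilizer $H$. Write $\bbt=H\times\bbt'$. Then $\bbt'$ acts freely, and $X_\bbt\simeq BH\times A$ with $A=X/\bbt$. Let $f\colon BH\times A\to BG$ classify $\eta$. By Theorem~\ref{DZN}, $f|_{BH}\simeq B\rho$ for some $\rho$, and there is a map $\wh g\colon A\to\wh{BC}$ such that $f$ and $\wh\mu\circ(1\times\wh g)$ are homotopic as maps to $\wh{BG}$. Hence
$$
f^*\gamma=\sum_m m\times\wh g^*\gamma_m ,
$$
so all the classes $\wh g^*\gamma_m$ are integral. By Lemma~\ref{kunneth}, every class in $H^*(BC;\bbz)$ has a non-zero multiple which is an integral combination of the $\gamma_m$. By Lemma~\ref{integral}(a), $\wh g$ comes from a map $g\colon A\to BC$.

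Pull back to $X$ the $C$-bundle classified by $g$. It is $\bbt'$-equivariant, and we let $H$ act on it through $\rho$, whose image is central in $C$. Extending the structure group to $G$ gives an equivariant bundle $\xi$ whose Borel construction is classified by $\mu\circ(1\times g)$.
\end{proof}

\subsection{Case without free orbits}
Suppose that $X$ satisfies the hypotheses of Theorem~B and has no free orbit. Let $\cals_2$ be the set of maximal stabilizers and $\cals_1$ the set of the remaining ones. By the condition on chains, there is no proper inclusion between two members of $\cals_1$, or of $\cals_2$. So Proposition~\ref{single} applies to any finite complex whose stabilizers all lie in one of these two sets.

\begin{Lemma}\label{decomp}
The space $X$ is $\bbt$-homotopy equivalent to $\Cyl(X_1\leftarrow X_0\to X_2)$, where $X_0$ and $X_1$ are finite complexes with stabilizers in $\cals_1$, and $X_2$ is a finite complex with stabilizers in $\cals_2$.
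\end{Lemma}

\begin{proof}
Let $X_2$ be the subcomplex of points with stabilizer in $\cals_2$. We start from $X_0=X_1=\emptyset$ and add the other cells one at a time. Suppose that $\bbt/H\times D^n$, with $H\in\cals_1$, is attached to a cylinder $Z$ of the required form by a map $\psi\colon S^{n-1}\to Z^H$. The open sets $U_1=Z\setminus X_2$, $U_2=Z\setminus X_1$ and $U_0=U_1\cap U_2$ deformation retract to $X_1$, $X_2$ and $X_0$. In a fine triangulation, $S^{n-1}=L_1\cup L_2$ for subcomplexes with $\psi(L_j)\subset U_j$. Put $L_0=L_1\cap L_2$. Consider the commutative diagram
$$
\begin{array}{ccccc}
U_1&\leftarrow&U_0&\to&U_2\\
\uparrow&&\uparrow&&\uparrow\\
\bbt/H\times L_1&\leftarrow&\bbt/H\times L_0&\to&\bbt/H\times L_2\\
\downarrow&&\downarrow&&\downarrow\\
\bbt/H\times D^n&\leftarrow&\bbt/H\times L_2&\to&\bbt/H\times L_2
\end{array}
$$
Computing its homotopy colimit by rows gives $Z$ with the new cell attached. Computing it by columns gives a cylinder of the required form.
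\end{proof}

\begin{Proposition}\label{nofree}
Theorem~B holds if $X$ has no free orbit.
\end{Proposition}

\begin{proof}
Take $X$ as in Lemma~\ref{decomp}. By Proposition~\ref{single}, there are $b_1\in\calb(X_1)$ and $b_2\in\calb(X_2)$ whose images under $\jmath$ represent the restrictions of $\wh\eta$. By Theorem~\ref{rigid}, their pull-backs to $X_0$ lie in the same component. So they come from a point $b\in\calb(X)$, which we use, together with its pull-backs, as base point. By \eqref{double} and (R1), the class $\wh\eta$ is represented by an element $\wh g$ of the completion of $\Pi=\pi_1\calb(X_0)$.

Now $X\times E_k$ is the cylinder of the spaces $X_j\times E_k$. Put $\Pi'=\pi_1\calb(X_0\times E_k)$. Let $K_1',K_2'\subset\Pi'$ be the two subgroups occurring in \eqref{double}, and let $q\colon\Pi\to\Pi'$ be induced by the projection. By Theorem~\ref{rigid}, the restriction of $\eta_k$ to $X_j\times E_k$ is the pull-back of $b_j$, for $j=1,2$. Hence $\eta_k$ is represented by an element $g'\in\Pi'$. Since $\jmath\eta_k$ is the pull-back of $\wh\eta$, we have
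$$
g'\in\ol{K_1'}\;\wh q(\wh g)\;\ol{K_2'}\ \subset\ \ol{K_1'}\;\ol{q(\Pi)}\;\ol{K_2'} .
$$
The action on $X_0\times E_k$ is free, so $\Pi'$ is virtually abelian by Lemma~\ref{integral}(c). By Lemma~\ref{groups}(b), $g'\in K_1'\,q(g)\,K_2'$ for some $g\in\Pi$. The equivariant bundle over $X$ represented by $g$ pulls back to $\eta_k$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~B]
Let $X_s\subset X$ be the subcomplex of points with non-trivial stabilizer. Given $k$, choose $l\ge k$ with $2l>\dim(X\times E_k)$. By Proposition~\ref{nofree}, there is an equivariant bundle $\xi_s$ over $X_s$ whose pull-back to $X_s\times E_l$ is the restriction of $\eta_l$. So $\xi_s$ and $\eta_l$ glue to an equivariant bundle $\zeta$ over
$$
Z=\Cyl(X_s\leftarrow X_s\times E_l\to X\times E_l).
$$
Since $E_l$ is $2l$-connected, the projection $q\colon Z\to X$ is $(2l+1)$-connected as a non-equivariant map. The complex $X$ is obtained from $X_s$ by attaching free cells of dimension less than $2l$. Hence the inclusion $X_s\subset Z$ extends to an equivariant map $s\colon X\to Z$ with $qs$ equivariantly homotopic to the identity.

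Consider the inclusion $X\times E_k\subset Z$ and the composite of $s$ with the projection $X\times E_k\to X$. They become equivariantly homotopic after composition with $q$. As $X\times E_k$ is free and of dimension less than $2l$, they are equivariantly homotopic. So the pull-back of $\xi=s^*\zeta$ to $X\times E_k$ is $\eta_k$.
\end{proof}

\begin{Remark}\label{phantom}
One cannot take $Q=X_\bbt$ in Theorem~B. Let $\bbt=S^1$ act trivially on $X=S^1$. Gray \cite{Gr} found essential maps $\bbc P^\infty\to SU(2)$ which are null-homotopic on every skeleton. Used as a clutching function, such a map gives a non-trivial bundle over $X_\bbt=\bbc P^\infty\times S^1$ which is trivial over each compact subset. By Corollary~\ref{unique}, this bundle is not in the image of $\theta$.
\end{Remark}

\section{Counterexamples to the lifting criterion}\label{S-counter}

Let $G$ be compact and connected. For $\lambda\colon S^1\to G$ and $\gamma\in H^{2d}(BG;\bbz)$, define the integer $\gamma(\lambda)$ by $B\lambda^*\gamma=\gamma(\lambda)\,t^d$, where $t$ generates $H^2(BS^1;\bbz)$. Invariant polynomials separate Weyl group orbits, so these numbers, for $d\le\dim G$, determine $\lambda$ up to conjugacy. We call $\lambda$ \emph{regular} if $C_G(\lambda)$ is a maximal torus.

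\subsection{Forcing an isotropy representation}

\begin{Lemma}\label{force}
For each $\lambda\colon S^1\to G$ there is a connected finite semifree $S^1$-complex $Z_\lambda$, with a fixed point $z$ and an equivariant $G$-bundle $\omega$, having the following properties. The isotropy representation of $\omega$ at $z$ is $\lambda$. For any lifting of the action to the underlying bundle of $\omega$, the isotropy representation at $z$ is conjugate to the product of $\lambda$ with a central homomorphism.
\end{Lemma}

\begin{proof}
Fix $k>\dim G$. Let $B$ be the $2k$-skeleton of a model of finite type for $BG$, with trivial action. Let $\bbc P^k\to B$ classify the bundle associated to $S^{2k+1}$ by $\lambda$. Put
$$
Z_\lambda=\Cyl(\{z\}\leftarrow S^{2k+1}\to B).
$$
The bundle over $z$ defined by $\lambda$ and the universal bundle over $B$, with trivial action, have isomorphic pull-backs to $S^{2k+1}$. They glue to $\omega$.

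Take any lifting. Over $B$ it has an isotropy representation $\rho$, and it reduces the universal bundle to $C=C_G(\rho)$. So $\pi_iBC\to\pi_iBG$ is onto for $i\le2k$. The rational homotopy groups of $C$ and of $G$ lie in degrees at most $\dim G$, and both have total dimension equal to the rank of $G$. Hence $C\to G$ is a rational equivalence, so $C=G$ and $\rho$ is central. Multiplying the action by $\rho^{-1}$ gives a lifting which is trivial over $B$. Let $\lambda'$ be its isotropy representation at $z$. Then $\lambda$ and $\lambda'$ define isomorphic bundles over $\bbc P^k$, so they are conjugate.
\end{proof}

\subsection{The construction}
Suppose that $G$ is not abelian. Fix a maximal torus $S$, and let $\lambda\colon S^1\to S$ be the sum of the positive coroots. It is non-trivial and regular. Its image lies in $[G,G]$, so $\gamma(\lambda)=0$ for $\gamma\in H^2(BG;\bbz)$. Let $\bbt=\bbt_1\times\bbt_2\times\bbt_3$ be a product of three circles. A \emph{coordinate subtorus} is a product of some of the $\bbt_i$.

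\begin{Proposition}\label{construction}
Let $Y$ be a simply connected finite simplicial complex of dimension $4$. Let $y\in H^4(Y;\bbz)$ be the square of a class $x\in H^2(Y;\zhat)$. Then there is a connected finite $\bbt$-complex $X^+\supset Y$, whose stabilizers are coordinate subtori, and a $G$-bundle $P$ over $X^+$ such that:
\begin{enumerate}
\item[(i)] $P$ extends over $X^+_\bbt$;
\item[(ii)] $\gamma(P|_Y)=\gamma(\lambda)\,y$ for each $\gamma\in H^4(BG;\bbz)$;
\item[(iii)] if the action lifts to $P$, then $P|_Y$ reduces to $S$;
\item[(iv)] for $G=SU(2)$, the action lifts to $P$ if and only if $y$ is the square of a class in $H^2(Y;\bbz)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The Lusternik--Schnirelmann category of $Y$ is at most $2$. So $Y$ is covered by three open sets $U_1,U_2,U_3$, each null-homotopic in $Y$. After subdivision, it is covered by subcomplexes $Y_i\subset U_i$. For $a\in Y$, let $\bbt_a$ be the product of those $\bbt_i$ for which $a\in Y_i$. Let $X$ be the quotient of $\bbt\times Y$ in which $\bbt\times\{a\}$ is replaced by $\bbt/\bbt_a$. This is a finite $\bbt$-CW-complex, split over $Y$ in the sense of \cite{HH}. We denote the projection by $\pi\colon X\to Y$ and identify $Y$ with the image of $\{1\}\times Y$.

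Let $t_i\in H^2(X_\bbt;\bbz)$ be the class of the $i$-th coordinate character, and pull $x$ and $y$ back to $X_\bbt$. The class $t_i$ vanishes over $Y\setminus Y_i$, where the $i$-th coordinate is a well defined equivariant map to $S^1$. The class $x$ vanishes over $U_i$. These two open sets cover $Y$, so $t_ix=0$. With $\ell=t_1+t_2+t_3$ we get
$$
(\ell+x)^d=\ell^d+x^d\qquad(d\ge1).
$$
Consider the composite
$$
X_\bbt\xrightarrow{\ \ell+x\ }K(\zhat,2)=\wh{BS^1}\xrightarrow{\ \wh{B\lambda}\ }\wh{BG}.
$$
It pulls $\gamma\in H^{2d}(BG;\bbz)$ back to $\gamma(\lambda)(\ell^d+x^d)$, and classes of odd degree to zero. All these classes are integral: $\gamma(\lambda)=0$ for $d=1$, while $x^2=y$, and $x^d=0$ for $d\geq3$. By Lemma~\ref{integral}(a), the composite comes from a $G$-bundle $\eta$ over $X_\bbt$.

For each $i$ and each vertex $a$ of $Y_i$, attach to $X$ a copy of $\bbt\times_{\bbt_i}Z_\lambda$, by mapping the orbit $\bbt/\bbt_i$ of $z$ onto the orbit of $a$. The result is $X^+$. By Lemma~\ref{integral}(b), the pull-back of $\eta$ to $(\bbt/\bbt_i)_\bbt=B\bbt_i$ is classified by $B\lambda$. So $\eta$ glues with the Borel constructions of the bundles $\bbt\times_{\bbt_i}\omega$ to a bundle over $X^+_\bbt$. Let $P$ be its restriction to $X^+$. Then (i) holds, and (ii) holds because $\ell$ restricts to zero on $X$.

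Suppose that the action lifts to $P$. By Lemma~\ref{force}, the isotropy representation of $\bbt_i$ is regular at the vertices of $Y_i$. Its conjugacy class is locally constant, so it is regular on all of $Y_i$. The points of $P|_{Y_i}$ at which $\bbt_i$ acts through a homomorphism with values in $S$ therefore form a reduction of $P|_{Y_i}$ to $N_G(S)$. These reductions agree over $Y_i\cap Y_j$, since a homomorphism commuting with a regular homomorphism into $S$ takes its values in $S$. So $P|_Y$ reduces to $N_G(S)$. As $Y$ is simply connected, it reduces to $S$. This proves (iii).

Now let $G=SU(2)$. By (ii), $c_2(P|_Y)=-y$, so (iii) gives one implication in (iv). Conversely, suppose that $y=c_1(L)^2$ for a line bundle $L$ over $Y$. Tensor $\pi^*L$ with the product of the three coordinate characters, and call the result $L'$. The equivariant $SU(2)$-bundle $L'\oplus L'^{-1}$ over $X$ has isotropy representation $\lambda$ on each $\bbt_i$ over $Y_i$. It thus glues with the bundles $\bbt\times_{\bbt_i}\omega$ to an equivariant bundle $\xi$ over $X^+$.

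It remains to see that the underlying bundle of $\xi$ is $P$. Over $X$, the completed classifying maps of $\xi$ and $P$ both factor through $Y$. Maps $Y\to\wh{BSU(2)}$ are classified by $c_2\in H^4(Y;\zhat)$, and this class is $-y$ for both. By Theorem~\ref{rigid} for the trivial group, $\xi$ and $P$ are isomorphic over $X$. They are also isomorphic over each copy of $\bbt\times_{\bbt_i}Z_\lambda$. These copies are attached along $2$-dimensional tori and $SU(2)$ is $2$-connected, so the isomorphisms can be deformed to agree.
\end{proof}

\subsection{Passing to manifolds}

\begin{Lemma}\label{thicken}
A connected finite $\bbt$-CW-complex $X$ whose stabilizers are coordinate subtori is an equivariant retract of a closed connected smooth $\bbt$-manifold with the same property.
\end{Lemma}

\begin{proof}
For each cell $\bbt/H\times D^n$, choose $v\in\bbc^3$ with stabilizer $H$. Map the cell to $\bbc^3\oplus\bbr^{n+1}$ by $(tH,u)\mapsto(1-|u|)(tv,u,1)$, and the rest of the $n$-skeleton to $0$. Extend this map equivariantly over $X$, by Tietze's theorem and averaging. Together these maps embed $X$ in a sum of copies of $\bbc^3$ and $\bbr$, where all stabilizers are coordinate subtori. By Jaworowski's theorem \cite[\S5.2]{D1}, $X$ is an equivariant retract of an invariant open neighbourhood. This neighbourhood contains a compact connected invariant smooth neighbourhood of $X$. Take the double of the latter.
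\end{proof}

Let $q\colon M\to X^+$ be such a retraction. Then $q^*P$ extends over $M_\bbt$, and the action lifts to $q^*P$ if and only if it lifts to $P$. So it is enough to choose $Y$ and $y$.

\begin{proof}[Proof of Theorem~C(a)]
Let $Y$ be the connected sum of four copies of $\bbc P^2$, and let $y$ be the class with $\langle y,[Y]\rangle=-1$. The number $-1$ is a sum of four squares in $\zhat$. Indeed, it is a sum of two squares in $\bbz_p$ for $p$ odd, and $-1=(\sqrt{-7})^2+2^2+1^2+1^2$ in $\bbz_2$. So Proposition~\ref{construction} applies.

Let $\gamma=c_1^2-2c_2$ for a faithful unitary representation of $G$. Then $\gamma(\lambda)$ is the sum of the squares of the weights of $\lambda$, which is positive. By (ii), $\gamma(P|_Y)$ is negative on $[Y]$. If the action lifted, then by (iii) $\gamma(P|_Y)$ would be a sum of squares of classes in $H^2(Y;\bbz)$. This is impossible, since the intersection form of $Y$ is positive definite.
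\end{proof}

\begin{proof}[Proof of Theorem~C(b)]
The equation
$$
F(z)\,(1+w_1^2+w_2^2+w_3^2+w_4^2)=0
$$
has a solution in $\zhat$, and has an integer solution if and only if $F$ has an integer zero. By introducing new variables for monomials, replace it with a system of equations of degree at most $2$. Make these homogeneous of degree $2$ using a variable $x_0$, add the equation $x_0^2=1$, and multiply all equations by $2$. We obtain a system $Q_j(x)=m_j$ with the same two properties, where the $Q_j$ are quadratic forms with symmetric integer matrices.

Let $Y$ be obtained from a wedge of $2$-spheres, one for each variable, by attaching a $4$-cell for each $Q_j$. The attaching map is the combination of Hopf maps and Whitehead products given by the matrix of $Q_j$. Then $x^2=\sum_jQ_j(x)\,y_j$ for $x\in H^2(Y)$, where the $y_j$ are dual to the $4$-cells. Apply Proposition~\ref{construction}(iv) to a simplicial model of $Y$, with $y=\sum_jm_jy_j$.
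\end{proof}

\begin{Example}\label{ex-finite}
If finite stabilizers are allowed, the criterion fails already for the circle and $G=SU(2)$. Let $S^1$ rotate $X=S^2$ with speed $12$. For $d\ge1$, restriction to the poles identifies $H^{2d}(X_{S^1};\zhat)$ with the pairs $(at^d,bt^d)$ such that $a-b\in12\zhat$. Let $\epsilon\in\zhat$ be $1$ at the prime $2$ and $-1$ at the odd primes. Then $(t,5\epsilon t)$ is such a pair, and its square $(t^2,25t^2)$ is integral. Lemma~\ref{integral} gives an $SU(2)$-bundle over $X_{S^1}$ with weights $\pm1$ and $\pm5$ at the poles. Attach at the poles the two corresponding complexes of Lemma~\ref{force}, and extend the bundle over their Borel constructions. Any lifting to the underlying bundle would have these weights. This is impossible, since $5\not\equiv\pm1\pmod{12}$.
\end{Example}

\section{Toric manifolds}\label{S-toric}

\subsection{A family of $SU(2)$-bundles}
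Let $X$ be a smooth projective toric variety, with compact torus $\bbt$ and moment polytope $A$. Each facet $A_i$ determines a circle $\bbt_i\cong S^1$ in $\bbt$. The stabilizer $\bbt_a$ over $a\in A$ is the direct product of the $\bbt_i$ with $a\in A_i$. By \cite[Theorem~4.5]{HH}, equivariant $G$-bundles over $X$ correspond to continuous families of homomorphisms $\alpha_a\colon\bbt_a\to G$, up to conjugation by maps $A\to G$.

Let $K$ be a union of facets and $\widetilde K\to K$ a double covering. Choose a section $s_i$ of this covering over each $A_i\subset K$. We view $SU(2)$ as the unit quaternions, and $S^2$ as the imaginary ones, with the antipodal involution. A point $\tilde a\in\widetilde K$ over $a$ and a point $u\in S^2$ define a homomorphism $\bbt_a\to SU(2)$ as follows. It is trivial on $\bbt_i$ if $A_i\not\subset K$. If $A_i\subset K$, it sends the element of angle $\vartheta$ in $\bbt_i$ to $\exp(\pm\vartheta u)$, with the plus sign exactly when $\tilde a=s_i(a)$. This identifies the fibre over $a$ of
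$$
\Sigma=\widetilde K\times_{\bbz/2}S^2\longrightarrow K
$$
with a conjugacy class of homomorphisms $\bbt_a\to SU(2)$. We say that an equivariant bundle has \emph{type} $\Sigma$ if $\alpha_a\in\Sigma_a$ for $a\in K$, and $\alpha_a$ is trivial for $a\notin K$. It suffices to check this at the vertices of $A$.

\begin{Proposition}\label{type}
The isomorphism classes of equivariant $SU(2)$-bundles of type $\Sigma$ are in bijection with the equivariant homotopy classes of $\bbz/2$-maps $\widetilde K\to S^2$.
\end{Proposition}

\begin{proof}
Continuous families of type $\Sigma$ are the sections of $\Sigma$, that is, the $\bbz/2$-maps $\widetilde K\to S^2$. The group $\Map(A,SU(2))$ is path-connected. Its orbits are open, because two nearby sections are conjugate by a map $K\to SU(2)$ close to $1$, and such a map extends over $A$. So the orbits are the homotopy classes.
\end{proof}

\begin{Example}\label{ex-toric}
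Let $X$ have complex dimension $n\geq2$. Take $K=\partial A$ with the trivial covering. We get a family of equivariant bundles indexed by $\pi_{n-1}(S^2)$, which is infinite for $n=3,4$. They have the same isotropy representations. Hence they have the same equivariant Chern classes, since $H^*(X_\bbt;\bbz)$ is detected at the fixed points. By Theorem~A, their Borel constructions are nevertheless pairwise non-isomorphic.
\end{Example}

\subsection{A bundle over the Borel construction}

\begin{proof}[Proof of Theorem~C(c)]
Let $K_0$ be obtained from the wedge of $\bbr P^2$ and four copies of $S^2$ by attaching a $4$-cell along the sum of the five Hopf maps, the first of which is $S^3\to S^2\to\bbr P^2$. Let $\widetilde K_0$ be its universal cover. A $\bbz/2$-map from the $2$-skeleton of $\widetilde K_0$ to $S^2$ has degrees $d_0,\dots,d_4$ on the five spheres through a base point, and $d_0$ is odd by the Borsuk--Ulam theorem. The obstruction to extending it over $\widetilde K_0$ is $\sum d_i^2\in\pi_3S^2=\bbz$. So there is no $\bbz/2$-map $\widetilde K_0\to S^2$.

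For maps to the completion $\wh{S^2}$, with the induced involution, we may take $d_0=1$ and any $d_1,\dots,d_4\in\zhat$. By continuity the obstruction is given by the same formula, now in $\zhat$. Since $-1$ is a sum of four squares in $\zhat$, there is a $\bbz/2$-map $\widetilde K_0\to\wh{S^2}$.

Realize $K_0$, up to homotopy, as a subcomplex of the boundary of a simplex. The barycentric subdivision of this boundary is dual to the permutohedron $A$, the moment polytope of a smooth projective toric variety $X$. Let $K$ be the union of the facets of $A$ corresponding to the simplices of $K_0$. By the nerve theorem $K\simeq K_0$. Let $\widetilde K$ be the universal cover. By Proposition~\ref{type}, no equivariant bundle has type $\Sigma$. On the other hand, $\wh\Sigma=\widetilde K\times_{\bbz/2}\wh{S^2}\to K$ has a section.

Let $X'$ be the split $\bbt$-space over $A$ whose stabilizer over $a$ is the product of the $\bbt_i$ with $a\in A_i\not\subset K$. The quotient map $X'\to X$ is a homeomorphism over $A\setminus K$. For a fibre bundle $D\to K$ put
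$$
X(D)=\Cyl\big(X|_K\times_KD\longleftarrow X'|_K\times_KD\longrightarrow X'\big).
$$
Then $X(K)\simeq X$. The points of $\Sigma$ form a tautological family of homomorphisms, which defines an equivariant bundle over $X|_K\times_K\Sigma$. These homomorphisms are trivial on the stabilizers of $X'$. So this bundle glues with the trivial bundle over $X'$ to an equivariant bundle over $X(\Sigma)$.

The map $X(\Sigma)\to X(\wh\Sigma)$ is an isomorphism in mod~$p$ homology for every $p$, and so is the induced map of Borel constructions. Hence the completed classifying map $X(\Sigma)_\bbt\to\wh{BSU(2)}$ extends, up to homotopy, over $X(\wh\Sigma)_\bbt$. A section of $\wh\Sigma$ induces a map $X(K)\to X(\wh\Sigma)$, and we obtain
$$
f\colon X_\bbt\to\wh{BSU(2)} .
$$
Since $\wh{S^2}$ is connected, the restriction of $f$ to the copy of $B\bbt$ over a vertex $a$ of $A$ is homotopic to $B\alpha_a$, where $\alpha_a\in\Sigma_a$ if $a\in K$, and $\alpha_a$ is trivial otherwise. So $f^*c_2$ is integral at the fixed points. Restriction to the fixed points is injective on $H^4(X_\bbt;\bbz)$, and remains so after tensoring with $\zhat/\bbz$. Therefore $f^*c_2$ is integral. By Lemma~\ref{integral}(a), $f$ comes from an $SU(2)$-bundle $\eta$ over $X_\bbt$.

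A homomorphism $\bbt\to SU(2)$ is determined up to conjugacy by its second Chern class. An equivariant bundle with the same second Chern class as $\eta$ would thus have type $\Sigma$, and there is none.
\end{proof}

\end{document}
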